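\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bS}{\mathbb S^1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\gP}{\mathfrak P}
\newcommand{\ii}{\mathrm i}
\newcommand{\sT}{{\mathsf T}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Re}{\operatorname{Re}}
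\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Outliers for rough Toeplitz symbols]{Outliers of noisy Toeplitz matrices with rough symbols and heavy-tailed noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the eigenvalues of $T_N(a)+N^{-\gamma}E_N$ that stay away from the range of the symbol $a$. The Toeplitz matrix $T_N(a)$ need not be banded, and the i.i.d.\ entries of $E_N$ need only have a moment of some order $p\in(0,2]$. For continuous symbols with summable coefficients, we extend the limit theorem of Basak and Zeitouni to $\gamma>1/p$ and $\hat a(n)=o(|n|^{-\gamma})$, and show that both thresholds are sharp. For piecewise smooth symbols we go past the second threshold, where the limit depends on $\gamma$. An integer minimization problem divides the plane into regions. In each region with a unique minimizer, the outliers converge to the zeros of an explicit random determinant, whose size can be smaller than the winding number. On the curves between the regions, order $\log N$ outliers accumulate, with an explicit deterministic density.
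\end{abstract}
\maketitle

\section{Introduction}

Let $a$ be a bounded function on the unit circle $\bS$, with Fourier coefficients $\hat a(n)$ and essential range $\cR$. Write $\N=\{0,1,\ldots\}$. Let $T(a)=(\hat a(i-l))_{i,l\in\N}$ be the Toeplitz operator on $\ell^2(\N)$, and let $T_N(a)$ be its upper left $N\times N$ block. We consider
\[
M_N:=T_N(a)+N^{-\gamma}E_N,
\]
where the entries of $E_N$ are independent copies of a complex random variable $\xi$. Let $\Xi_N$ be the counting measure of the eigenvalues of $M_N$. Our subject is the restriction of $\Xi_N$ to $\C\setminus\cR$, the process of outliers.

Basak and Zeitouni \cite{BZ} proved that this process converges to the zero set of a random analytic function which does not depend on $\gamma$. They assume that $a$ is a Laurent polynomial, that $\gamma>1/2$, and that $\xi$ is centered, has finite variance and satisfies an anti-concentration bound. We determine how far their theorem extends in the symbol and in the noise, and what replaces it for symbols with corners or jumps. The following is our only hypothesis on the noise.

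\begin{assumption}\label{ass}
The variable $\xi$ is not almost surely constant, and $\E|\xi|^p<\infty$ for some $p\in(0,2]$. If $p>1$, then $\E\xi=0$.
\end{assumption}

The limit depends only on two corners of $E_N$. Let $X^+,X^-$ be independent arrays, indexed by $\N^2$, of independent copies of $\xi$. We realize all the $E_N$ on one probability space so that
\begin{equation}\label{eq:coupling}
E_N(N-1-i,l)=X^+_{il},\qquad E_N(i,N-1-l)=X^-_{il},\qquad 0\le i,l<\lfloor N/2\rfloor .
\end{equation}
For random measures, we write $\zeta_N\to\zeta$ on an open set $O$ if $\int f\,d\zeta_N\to\int f\,d\zeta$ in probability for every $f\in C_c(O)$. This implies convergence in law, which does not depend on the coupling.

\begin{dfn}[The random field]\label{dfn:field}
For an integer $k\ne0$ and a power series $v$ with coefficients in $\ell^p$, set
\[
\gP_k[v]:=\det\Big(\sum_{i,l\ge0}X^{\pm}_{i+r,\,l+s}\,\hat v(i)\hat v(l)\Big)_{0\le r,s<|k|}.
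\]
Here $\pm$ is the sign of $k$, and the sums converge in probability. Set $\gP_0:=1$.
\end{dfn}

We begin with continuous symbols. Let $\cS_k$ be the set of $z\notin\cR$ around which $a$ has winding number $-k$. For $z\in\cS_k$ write $a(\lambda)-z=\lambda^{-k}e^{V(\lambda)}$ with $V$ continuous. With $\pm$ the sign of $k$, put
\begin{equation}\label{eq:vcont}
v_z(\lambda):=\exp\Big(-\sum_{n\ge1}\hat V(\pm n)\lambda^n\Big),\qquad \gP(z):=\gP_k[v_z].
\end{equation}

\begin{theorem}\label{thm:cont}
Let Assumption \ref{ass} hold, let $\gamma>1/p$, and suppose that $\sum_n|\hat a(n)|^{\min(p,1)}<\infty$. Then $\gP$ is a random analytic function on $\C\setminus\cR$ whose zeros are almost surely isolated. Let $\zeta$ be their counting measure.
\begin{enumerate}
\item[(i)] For every closed set $F\subset\C$ contained in $\cS_0$, we have $\P(\Xi_N(F)=0)\to1$.
\item[(ii)] If $\hat a(n)=o(n^{-\gamma})$ as $n\to+\infty$, then $\Xi_N\to\zeta$ on $\bigcup_{k>0}\cS_k$.
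\item[(iii)] Conversely, suppose that the support of $\xi$ is $\C$, and that $\Xi_N\to\zeta$ on some nonempty open subset of $\bigcup_{k>0}\cS_k$. Then $\hat a(n)=o(n^{-\gamma})$ as $n\to+\infty$.
\end{enumerate}
Parts (ii) and (iii) hold for $k<0$ with $\hat a(-n)$ in place of $\hat a(n)$.
\end{theorem}

The condition in (ii) says that the corner entries of $T_N(a)$ are negligible compared with those of the noise. The exponent $1/p$ cannot be lowered, by Proposition \ref{prop:sharp}. The case of a Laurent polynomial and $p=2$ is the theorem of \cite{BZ} without its anti-concentration hypothesis, as conjectured there.

We turn to symbols for which the decay condition may fail. Call $a$ \emph{piecewise smooth} if there are distinct points $t_1,\dots,t_\nu\in\bS$ such that $a$ is $C^\infty$, up to the endpoints, on each arc between them. Let $m_j\in\N$ be the order of the first derivative of $a$ that jumps at $t_j$; points where no derivative jumps are discarded. We call $t_j$ a \emph{jump} if $m_j=0$ and a \emph{corner} if $m_j\ge1$.

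\begin{dfn}[Representations and regions]\label{dfn:rep}
Let $z\notin\cR$. A \emph{representation} of $a-z$ is an identity
\begin{equation}\label{eq:rep}
a(\lambda)-z=\lambda^{-k}e^{V(\lambda)}\prod_{j=1}^\nu(-\lambda/t_j)^{-\beta_j},
\end{equation}
with $k\in\Z$, $\beta\in\C^\nu$, $V$ continuous, and principal powers. Its \emph{energy} is
\[
\cH:=\sum_{j=1}^\nu\big(\Re(\beta_j^2)+m_j|\beta_j|\big)+\gamma|k| .
\]
Let $\cH_*(z)$ be the minimal energy, and let $\cU_\gamma$ be the set of $z\notin\cR$ for which the minimizing $(k,\beta)$ is unique. For $z\in\cU_\gamma$, use the minimizer to define
\begin{equation}\label{eq:vjump}
v_z(\lambda):=\exp\Big(-\sum_{n\ge1}\hat V(\pm n)\lambda^n\Big)\prod_{j=1}^\nu(1-\lambda t_j^{\mp1})^{\pm\beta_j},\qquad \gP^\gamma(z):=\gP_k[v_z],
\end{equation}
where $\pm$ is the sign of $k$.
\end{dfn}

A vector $\beta$ occurs in a representation exactly when $e^{2\pi\ii\beta_j}=(a(t_j+)-z)/(a(t_j-)-z)$ for all $j$. Replacing $\beta$ by $\beta+n$, with $n\in\Z^\nu$, replaces $k$ by $k-\sum_jn_j$ and changes $V$ by a constant. Each representation continues analytically in $z$ locally, and only finitely many compete for the minimum. Hence $\cH_*$ is continuous and $\cU_\gamma$ is open.

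Put $\gamma_p:=\max\{1/p,\,2/p-1\}$, so that $\gamma_p=1/p$ for $p\ge1$. The next two theorems are our main results.

\begin{theorem}\label{thm:jump}
Let Assumption \ref{ass} hold, let $a$ be piecewise smooth, and let $\gamma>\gamma_p$. Then $\gP^\gamma$ is a random analytic function on $\cU_\gamma$ whose zeros are almost surely isolated. If $\zeta^\gamma$ is their counting measure, then $\Xi_N\to\zeta^\gamma$ on $\cU_\gamma$.
\end{theorem}

\begin{theorem}\label{thm:log}
In the setting of Theorem \ref{thm:jump}, let $O\subset\C\setminus\cR$ be an open set such that $O\setminus\cU_\gamma$ has zero area. Then
\[
\frac{\Xi_N}{\log N}\to-\frac1{2\pi}\Delta\cH_*\qquad\text{on }O,
\]
where the Laplacian is taken in the sense of distributions.
\end{theorem}

The limit measure vanishes on $\cU_\gamma$. On an arc separating regions with minimizers $\beta$ and $\tilde\beta$, it equals $\frac1{2\pi}\big|\partial_z\sum_j(\beta_j^2-\tilde\beta_j^2)\big|\,|dz|$.

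\begin{remark}[One jump]
Take $p=2$ and $a(\lambda)=(-\lambda)^{-c}$ with $1/2<c<1$, so that
\[
T_N(a)=\Big(\frac{\sin\pi c}{\pi(i-l+c)}\Big)_{i,l}.
\]
Here $\cR$ is an arc of $\bS$ with endpoints $e^{\pm\ii\pi c}$, and the spectrum of $T(a)$ is its convex hull. Let $\beta(z)$ belong to the representation with $k=0$. Then $2\pi\Re\beta(z)$ is the angle swept clockwise by $a-z$, and $\Re\beta$ takes all values in $(\frac{c-1}2,\frac{c+1}2)$. The minimizer has $k=1$ if $\Re\beta>\frac{1+\gamma}2$, and $k=0$ if $\Re\beta<\frac{1+\gamma}2$.

For $\gamma\ge c$ there are therefore no outliers. For $1/2<\gamma<c$, random outliers occupy the crescent between $\cR$ and the circular arc $\{\Re\beta=\frac{1+\gamma}2\}$. That arc attracts further outliers, with density
\[
\frac{\sin \pi c}{\pi^2}\,\frac{|dz|}{|z-e^{\ii\pi c}|\,|z-e^{-\ii\pi c}|}\,\log N .
\]
\end{remark}

\begin{remark}[One corner]
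Let $\nu=1$ and $m_1=m\ge1$, and consider $\cS_d$ with $d>0$. For $\gamma<m+1$ the limit is that of Theorem \ref{thm:cont}. The determinant loses one row and one column each time $\gamma$ passes one of $m+1,m+3,\dots,m+2d-1$. Beyond the last value, $\cS_d$ has no outliers.
\end{remark}

\begin{remark}[Ties]\label{rem:ties}
Suppose that all $t_j$ are jumps and that the ordered pairs $(a(t_j-),a(t_j+))$ are distinct. Then Theorem \ref{thm:log} holds with $O=\C\setminus\cR$. Indeed, each term of $\cH$ is convex. So if there are two minimizers, there are two that differ by moving one unit between two of $k,\beta_1,\dots,\beta_\nu$. Locally, this confines $z$ to countably many level sets of the nonconstant harmonic functions $\Re\beta_j$ and $\Re(\beta_j-\beta_l)$.
\end{remark}

\subsection{Background, related results, and extensions}

For banded matrices, the limit of $\Xi_N/N$ was found in \cite{BPZ}, and the outliers were described in \cite{BZ}. The closest later work is that of Bordenave, Capitaine and Chapon \cite{BCC}, which builds on \cite{BC}. They treat banded matrices and express the limit through a matrix field of fixed size. Their results include $\gamma=1/2$, subexponentially small noise, and noise in other bases, none of which we consider. In the canonical basis they assume a symmetric law with all moments, and they prove non-degeneracy of the limit for absolutely continuous laws.

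For symbols that are not Laurent polynomials, the distribution of the bulk of the eigenvalues is studied in \cite{SV,Bas,No}. A Fisher--Hartwig matrix with diagonal disorder is studied in \cite{MK}. We know of no earlier limit theorem for the outliers of $M_N$ when $T_N(a)$ is not banded or $\xi$ has infinite variance.

Without noise, the principle that a Toeplitz determinant is governed by the representations minimizing $\sum_j\Re(\beta_j^2)$ is due to Basor and Tracy \cite{BT}. It was proved by Deift, Its and Krasovsky \cite{DIK}, and its bearing on eigenvalues is discussed in \cite{BM}. Only $k=0$ is allowed there. Our theorems say that noise allows $k\neq0$, at the price $\gamma|k|$. The results of \cite{DIK,DIK2} require $\sum|n|^s|\hat V(n)|<\infty$ for some $s>1$. This fails for a general piecewise smooth symbol, so we prove the deterministic estimates that we need. For real symbols, a logarithmic number of eigenvalues in a gap of the range is classical; see \cite{LW}.

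Some cases remain open. The complement of $\cU_\gamma$ can have interior points, for instance when $a$ has two corners of equal order and $\gamma$ is large, and we prove no limit theorem there. We do not prove that $\gamma_p$ is optimal when $p<1$. Also, Theorem \ref{thm:cont}(iii) concerns convergence in probability under \eqref{eq:coupling}, not merely convergence in law.

\subsection{Outline of the proof}

Write $a-z=\lambda^{-d}b_0$, where the matrices $T_L(b_0)$ have well-behaved inverses. A Schur complement, in the spirit of the Grushin problems of \cite{SV}, reduces $\det(M_N-z)$ to a $d\times d$ determinant $\det(D_N+N^{-\gamma}W_N)$. The matrix $D_N$ is deterministic, while $W_N$ is close to the restriction of the bilinear form $X^+$ to $\ker(T(a)-z)$. To control the error, we replace the second moment expansion of \cite{BZ} by a $p$-th moment bound that does not depend on the dimension.

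The decay condition of Theorem \ref{thm:cont} is equivalent to $D_N=o(N^{-\gamma})$. For piecewise smooth symbols, $D_N$ has several polynomial scales. We separate them by sorting the kernel vectors according to their behavior at the points $t_j$. The scales above $N^{-\gamma}$ contribute a factor without zeros, and the noise acts only on the remaining $k$ directions.

\subsection*{Outline of the rest of the paper}
Section \ref{sec:red} contains the reduction, and Section \ref{sec:anti} the non-degeneracy of the fields. Theorem \ref{thm:cont} is proved in Section \ref{sec:cont}. Section \ref{sec:jump} derives Theorems \ref{thm:jump} and \ref{thm:log} from two deterministic statements, proved in Sections \ref{sec:stab} and \ref{sec:dom}. The appendix shows that the exponent $1/p$ is sharp.

\subsection*{Notation}
We identify a function on $\bS$ with its sequence of Fourier coefficients, and $\C^N$ with the polynomials of degree less than $N$. The symbol $\|\cdot\|_r$ always denotes the $\ell^r$ (quasi-)norm of the coefficients of a function or of the entries of a matrix. The projections onto the indices in $[0,n)$ and $[n,\infty)$ are $P_n$ and $Q_n$. The matrix $J$ reverses the order of the coordinates. We set $X:=JE_N$ and $\delta:=N^{-\gamma}$; the upper left corner of $X$ is that of $X^+$. For a function $V$ we put $V_+:=Q_1V$ and $V_-:=V-V_+$.

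Conjugating $M_N$ by $J$ replaces $a(\lambda)$ by $a(1/\lambda)$, exchanges $X^+$ with $X^-$, and changes the signs of $k$ and $\beta$. We call this \emph{reflection}. It allows us to treat only $k\ge0$.

\section{Reduction to a determinant of fixed size}\label{sec:red}

Let $b=\lambda^{-d}b_0$ be bounded, with $d\ge0$. Put $L:=N-d$ and suppose that $T_L(b_0)$ is invertible. The matrix $B:=JT_N(b)$ represents the symmetric bilinear form
\[
\langle x,y\rangle:=\widehat{bxy}(N-1).
\]
Its lower right $L\times L$ block is $JT_L(b_0)$. Let $R$ be the inverse of this block, padded with zeros to size $N\times N$.

For $v\in\ell^2(\N)$ set $v_N:=(I-RB)P_Nv$. This vector has the same first $d$ coordinates as $v$, and $\langle v_N,\lambda^i\rangle=0$ for $d\le i<N$. For $y\in\ell^2(\Z)$ set
\[
\cE y=\cE^{b_0}y:=Q_Ly-T_L(b_0)^{-1}P_L(b_0Q_Ly).
\]
This is the unique $e\in\ell^2(\N)$ with $Q_Le=Q_Ly$ and $P_L(b_0e)=0$.

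\begin{lemma}\label{lem:red}
(i) Let $v^0,\dots,v^{d-1}\in\ell^2(\N)$, and suppose that the matrix $\Theta$ of their first $d$ coordinates is invertible. If $I+\delta RX$ is invertible, put
\[
D_N:=\big(\langle v^r_N,v^s_N\rangle\big)_{r,s},\qquad W_N:=\big((v_N^r)^\sT X(I+\delta RX)^{-1}v_N^s\big)_{r,s}.
\]
Then, with a sign depending only on $N$ and $d$,
\begin{equation}\label{eq:red}
\det(T_N(b)+\delta E_N)=\pm\frac{\det T_L(b_0)}{(\det\Theta)^2}\,\det(I+\delta RX)\,\det(D_N+\delta W_N).
\end{equation}
If $\Theta=I$, then $D_N+\delta W_N$ is the Schur complement of the lower right block in $B+\delta X$.

(ii) Let $v,v'\in\ker T(b)$, and put $y=\lambda^{-d}v$, $y'=\lambda^{-d}v'$. Then $v-v_N=\lambda^d\cE y$ and
\begin{equation}\label{eq:D}
\langle v_N,v_N'\rangle=\mathcal D^{b_0}(y,y'):=\big(b_0\cdot\cE y\cdot\cE y'\big)^{\wedge}(L-1)-\widehat{b_0yy'}(L-1).
\end{equation}
\end{lemma}

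\begin{proof}
(i) Let $S$ have columns $v_N^0,\dots,v_N^{d-1},\lambda^d,\dots,\lambda^{N-1}$. Then $\det S=\det\Theta$ and $S^\sT BS=\diag(D_N,JT_L(b_0))$. The lower right block of $S^\sT(B+\delta X)S$ has determinant $\pm\det T_L(b_0)\det(I+\delta RX)$, and its padded inverse is $(I+\delta RX)^{-1}R$. Its Schur complement is $D_N+\delta W_N$, because
\[
X-\delta X(I+\delta RX)^{-1}RX=X(I+\delta RX)^{-1}.
\]
When $\Theta=I$, the congruence by $S$ does not change the Schur complement.

(ii) Since $bv$ has only negative frequencies, $\langle v,x\rangle=0$ for all $x\in\C^N$. So $\lambda^{-d}(v-v_N)$ has the properties that characterize $\cE y$. For the same reason, $\langle v-v_N,v'-v_N'\rangle=\langle v,v'\rangle+\langle v_N,v_N'\rangle$, which is \eqref{eq:D}.
\end{proof}

The next proposition handles the random factors in \eqref{eq:red}.

\begin{proposition}\label{prop:noise}
Let $G_N(z)\in\C^{N\times N}$ and $x_N(z),y_N(z)\in\C^N$ be deterministic and analytic on a disc $U$. Suppose that, uniformly on $U$, we have $\|G_N\|_p\to0$, and $x_N\to x$, $y_N\to y$ in $\ell^p$, with $\|x\|_p$ and $\|y\|_p$ bounded. Then $x^\sT X^+y$ is a random analytic function, and
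\[
\det(I+G_NX)\to1,\qquad x_N^\sT X(I+G_NX)^{-1}y_N\to x^\sT X^+y
\]
locally uniformly on $U$, in probability.
\end{proposition}

Its proof rests on the following bound.

\begin{lemma}\label{lem:moment}
There is $K<\infty$, depending only on $p$ and $\E|\xi|^p$, such that for every $N$ and every deterministic $N\times N$ matrix $G$,
\[
\E|\operatorname{tr}GX|^p\le K\|G\|_p^p,\qquad \E|\det(I+GX)|^p\le\sum_{n\ge0}(K\|G\|_p^p)^n .
\]
\end{lemma}

\begin{proof}
As in \cite{vBE}, we start from $\E|u+w\xi|^p\le|u|^p+K|w|^p$ for $u,w\in\C$. For $p\le1$ this is subadditivity. For $p>1$ it follows from $\E\xi=0$ and $|1+w|^p\le1+p\Re w+C_p|w|^p$. By induction on the number of variables, independent copies $\xi_e$ of $\xi$ satisfy
\[
\E\Big|\sum_Sc_S\prod_{e\in S}\xi_e\Big|^p\le\sum_SK^{|S|}|c_S|^p .
\]
This gives the first bound. For the second, expand
\[
\det(I+GX)=\sum_{|A|=|A'|}\det G[A,A']\det X[A',A].
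\]
A minor of $X$ of size $n$ consists of $n!$ monomials, and different minors share none. So it is enough to prove
\begin{equation}\label{eq:minors}
n!\sum_{|A|=|A'|=n}|\det G[A,A']|^p\le\|G\|_p^{pn}.
\end{equation}
For $p\le1$, the sum is at most the $n$-th elementary symmetric function of the numbers $|G_{il}|^p$. For $p=2$, it equals the $n$-th elementary symmetric function of the squared singular values of $G$. In both cases \eqref{eq:minors} follows.

For $1<p<2$, assume $\|G\|_p=1$, and let $G(w)$ have the nonzero entries $G_{il}|G_{il}|^{p(1-w/2)-1}$. Give each pair $(A,A')$ the mass $n!$. The array of $n\times n$ minors of $G(w)$ is bounded and analytic for $0\le\Re w\le1$. It has $L^1$ norm at most $1$ on $\Re w=0$, and $L^2$ norm at most $1$ on $\Re w=1$. By complex interpolation, its $L^p$ norm is at most $1$ at $w=2-2/p$, where $G(w)=G$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:noise}]
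For analytic $f$, the function $|f|^p$ is subharmonic. Hence $\sup_U\E|f_N|^p\to0$ implies $\E\sup_F|f_N|^p\to0$ for every compact $F\subset U$. By the first bound of Lemma \ref{lem:moment} and \eqref{eq:coupling}, the series $x^\sT X^+y$ therefore converges locally uniformly in probability, and $x_N^\sT Xy_N\to x^\sT X^+y$ in the same sense.

We claim that there is $c>0$ such that $\|G\|_p,\|G'\|_p\le c$ implies
\begin{equation}\label{eq:lip}
\E|\det(I+(G+G')X)-\det(I+GX)|^p\le C\|G'\|_p^p .
\end{equation}
Indeed, $w^{-1}[\det(I+(G+wG')X)-\det(I+GX)]$ is a polynomial in $w$, so its $p$-th absolute moment is subharmonic. By Lemma \ref{lem:moment}, this moment is at most $C|w|^{-p}$ on the circle $|w|=c/\|G'\|_p$. Evaluating at $w=1$ gives \eqref{eq:lip}.

Apply \eqref{eq:lip} with $G'=G_N$ and $G=ty_Nx_N^\sT$, for a small fixed $t$. The case $t=0$ is the first assertion. For $t\ne0$, the formula for a rank one update gives
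\[
\det(I+G_NX)\big(1+t\,x_N^\sT X(I+G_NX)^{-1}y_N\big)-\big(1+t\,x_N^\sT Xy_N\big)\to0,
\]
and the second assertion follows.
\end{proof}

\section{Non-degeneracy of the limiting random field}\label{sec:anti}

No anti-concentration hypothesis is needed, because the field depends on infinitely many entries of the noise. Call $v^1,\dots,v^n\in\ell^p(\N)$ \emph{spread} if no nontrivial linear combination of them is finitely supported.

\begin{lemma}\label{lem:anti}
Let $v^1,\dots,v^n$ be spread, and let $W=((v^r)^\sT X^+v^s)_{r,s}$. Then $F(W)\ne0$ almost surely, for every nonzero polynomial $F$ in $n^2$ variables.
\end{lemma}

\begin{proof}
We use decoupling, as in \cite{CTV}. Let $F$ have degree $h\ge1$, and put $\rho_i=(v^1_i,\dots,v^n_i)^\sT$. By hypothesis, $\{\rho_i\}_{i\ge M}$ spans $\C^n$ for every $M$. Cut $\N$ into finite intervals on each of which the $\rho_i$ span $\C^n$, and distribute these intervals cyclically among sets $I_1,\dots,I_h$. Then $W$ is the sum of the independent matrices
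\[
W_u=\sum_{i\in I_u}\sum_lX^+_{il}\rho_i\rho_l^\sT,\qquad 1\le u\le h .
\]
Let $W_u'$ be independent copies. By $h$ applications of the Cauchy--Schwarz inequality, $\P(F(W)=0)^{2^h}$ is at most the probability that $F$ vanishes at all $2^h$ sums obtained by choosing $W_u$ or $W'_u$ for each $u$. The alternating sum of these $2^h$ values is $F^{(h)}(W_1-W_1',\dots,W_h-W_h')$, where the $h$-th derivative $F^{(h)}$ is a nonzero multilinear form. We substitute its arguments one at a time. It thus suffices to show that $\phi(W_u-W_u')\ne0$ almost surely, for each nonzero linear functional $\phi$.

On each of our intervals, the matrices $\rho_i\rho_l^\sT$ span $\C^{n\times n}$. So $\phi(W_u-W_u')$ is a series $\sum_ec_e(\xi_e-\xi_e')$ with infinitely many $c_e\ne0$. Select $M$ terms with $c_e\neq0$. Condition on the sum of the other terms, and on the selected ones up to sign. If $M'$ of the selected terms are nonzero, Erd\H{o}s's form of the Littlewood--Offord lemma \cite{Er} bounds the conditional probability of any given value by $C(M'+1)^{-1/2}$. Since $\xi$ is not constant, $M'\to\infty$ in probability as $M\to\infty$.
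\end{proof}

\begin{lemma}\label{lem:spread}
For each $z$ in a disc, let $v^1(z),\dots,v^n(z)\in\ell^p(\N)$ be linearly independent elements of $\ker(T(a)-z)$. This family is spread for all but countably many $z$. If it is spread at $z_0$, then the union of the families at $z_0$ and at $z$ is spread for all but countably many $z$.
\end{lemma}

\begin{proof}
Eigenvectors with distinct eigenvalues are linearly independent. So a space of countable dimension contains eigenvectors for only countably many $z$. Apply this first to the space of finitely supported sequences, and then to its sum with the span of the $v^r(z_0)$.
\end{proof}

We shall also use Hurwitz's theorem in the following form. If random analytic functions converge locally uniformly in probability to a limit whose zeros are almost surely isolated, then the counting measures of their zeros converge. This follows by passing to almost surely convergent subsequences.

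\section{Proof of Theorem \ref{thm:cont}}\label{sec:cont}

Put $\bar p=\min(p,1)$. For $\tau\ge0$, let $\cA_\tau$ consist of the $f$ with $\|f\|_{\bar p}<\infty$ and $\hat f(n)=o(n^{-\tau})$ as $n\to+\infty$. Set
\[
\|f\|^{\bar p}:=\|f\|_{\bar p}^{\bar p}+\sup_{n\ge1}(n^\tau|\hat f(n)|)^{\bar p}.
\]
This space is complete, and Laurent polynomials are dense in it. Splitting a convolution at $n/2$ shows that it is an algebra, with $\|fg\|\le C\|f\|\|g\|$. We need versions of two classical facts. The proofs follow Newman \cite{Ne} and Baxter \cite{Bx2}, respectively.

\begin{lemma}\label{lem:wiener}
If $f\in\cA_\tau$ has no zeros and has winding number zero, then $\log f\in\cA_\tau$.
\end{lemma}

\begin{proof}
Write $f=f_0+f_1$, where $f_0$ is a Laurent polynomial and $\|f_1\|$ is small compared with $\eta=\min|f|$. For some $M$, the quasi-norm $\|\cdot\|$ is dominated by the $C^M$ norm. So $\log f_0\in\cA_\tau$ and $\|f_0^{-n}\|\le C(f_0)n^M(2/\eta)^n$. Since $\|f_1^n\|\le(C\|f_1\|)^n$, the power series for $\log(1+f_1/f_0)$ converges in $\cA_\tau$.
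\end{proof}

Fix $z_0\in\cS_d$ with $d\ge0$. Write $a-z=\lambda^{-d}b_0$, with $b_0=e^V=b_-b_+$ and $b_\pm=e^{V_\pm}$. If $a\in\cA_\tau$, then $V\in\cA_\tau$ by Lemma \ref{lem:wiener}, and near $z_0$ it is given by a convergent power series in $z-z_0$. So $b_+^{\pm1}$ and $b_-^{\pm1}$ stay in a compact subset of $\cA_\tau$ for $z$ in a small disc $U$ about $z_0$. All estimates in this section are therefore uniform on $U$. By hypothesis, we may always take $\tau=0$.

\begin{lemma}\label{lem:baxter}
For large $L$, the matrices $T_L(b_0)$ have inverses that are uniformly bounded on $\ell^{\bar p}$ and on $\ell^2$.
\end{lemma}

\begin{proof}
Let $r\in\{\bar p,2\}$ and $x\in\C^L$. Write $b_0x=y+g_-+g_+$, where $y=T_L(b_0)x$, and $g_-$ and $g_+$ are supported in $(-\infty,0)$ and $[L,\infty)$. Divide by $b_-$ and keep the negative frequencies; then divide by $b_+$ and keep the frequencies in $[L,\infty)$. This gives
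\[
g_-/b_-=-(I-Q_0)\big((y+g_+)/b_-\big),\qquad g_+/b_+=-Q_L\big((y+g_-)/b_+\big).
\]
On the right, $g_\pm$ meet only coefficients of $1/b_\mp$ whose index exceeds $L$ in modulus. Hence $\|g_\mp\|_r\le C\|y\|_r+o(1)\|g_\pm\|_r$. It follows that $\|x\|_r\le C\|b_0x\|_r\le C\|y\|_r$.
\end{proof}

The columns of $R$ are thus bounded in $\ell^p$, and $\|\delta R\|_p\le CN^{1/p-\gamma}\to0$. Let $v=1/b_+$, which is $v_z$ when $d>0$, and let $v^r=\lambda^rv$ for $0\le r<d$. Then $\det\Theta=1$. Also $(a-z)v^r=\lambda^{r-d}b_-$, so $v^r\in\ker(T(a)-z)$. Lemmas \ref{lem:red}(ii) and \ref{lem:baxter} give $\|v^r-v^r_N\|_{\bar p}\le C\|Q_Nv^r\|_{\bar p}\to0$. By Proposition \ref{prop:noise},
\begin{equation}\label{eq:Wconv}
\det(I+\delta RX)\to1,\qquad W_N\to W:=\big((v^r)^\sT X^+v^s\big)_{r,s}
\end{equation}
locally uniformly on $U$, in probability. We have $\det W=\gP$. By Lemmas \ref{lem:anti} and \ref{lem:spread}, $\gP\not\equiv0$ on $U$ almost surely.

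Put $c=b_-/b_+$. From \eqref{eq:D} and Lemma \ref{lem:baxter},
\begin{equation}\label{eq:Dcont}
|D_N(r,s)+\hat c(N+d-1-r-s)|\le C\|Q_{L+1}v\|_2^2\le C\|Q_{L+1}v\|_1\|Q_{L+1}v\|_\infty .
\end{equation}
The role of $c$ for symbols with nonzero winding number is classical; see \cite{BW}.

\begin{proof}[Proof of Theorem \ref{thm:cont}(i) and (ii)]
If $d=0$, then \eqref{eq:red} and \eqref{eq:Wconv} show that $\det(M_N-z)/\det T_N(a-z)\to1$ locally uniformly on $\cS_0$, in probability. This ratio is analytic for $|z|>\sup|a|$, including at infinity. By the maximum principle the convergence is uniform near infinity, and (i) follows.

If $d>0$ and $a\in\cA_\gamma$, then $c$ and $v$ stay in a compact subset of $\cA_\gamma$. So $N^\gamma D_N\to0$ by \eqref{eq:Dcont}. Thus $\det(N^\gamma D_N+W_N)\to\gP$, and (ii) follows from \eqref{eq:red} and Hurwitz's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cont}(iii)]
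We may assume that $\Xi_N\to\zeta$ on $U$ and that the $v^r$ are spread at $z_0$.

\emph{Step 1: $N^\gamma D_N(z_0)\to0$.} In this step we change the basis of the kernel so that $\Theta=I$. The change is analytic in $z$ and independent of $N$. Put $F_N=N^\gamma D_N+W_N$. Fix $r,s<d$, and set $g_N=(F_N^{-1})_{sr}$ and $g=(W^{-1})_{sr}$. Lemmas \ref{lem:anti} and \ref{lem:spread}, applied at two points, show that almost surely $\det W(z_0)\ne0$ and $g$ is not constant.

By the last assertion of Lemma \ref{lem:red}(i), adding $w$ to $X^+_{rs}$ adds $w$ to the $(r,s)$ entries of $F_N$ and $W$, and leaves $\det(I+\delta RX)$ unchanged. It thus multiplies $\det F_N$ by $1+wg_N$, and $\det W$ by $1+wg$.

Given any subsequence, pass to a further one along which $\Xi_N\to\zeta$ and \eqref{eq:Wconv} hold almost surely. They still hold when $X^+_{rs}$ is replaced by an independent copy. By Fubini's theorem and the hypothesis on the support, almost surely there is a dense set $\Gamma\subset\C$ such that they hold after adding any $w\in\Gamma$ to $X^+_{rs}$.

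Fix such a realization, and a closed disc $U'\subset U$ about $z_0$ on which $\det W\ne0$. For large $N$, the function $\det F_N$ has no zeros in $U'$. Neither has $1+wg_N$, for two fixed small nonzero $w\in\Gamma$. By Montel's theorem, the $g_N$ form a normal family in the interior of $U'$. If $z$ is an interior point with $-1/g(z)\in\Gamma$, the convergence of zeros gives $z_N\to z$ with $g_N(z_N)=g(z)$. Such $z$ are dense, since $g$ is an open map. So every limit point of $(g_N)$ equals $g$.

This holds for all $r,s$, so $F_N(z_0)\to W(z_0)$. Step 1 now follows from \eqref{eq:Wconv}, since the subsequence was arbitrary.

\emph{Step 2: decay of the symbol.} We argue as in Baxter's theorem \cite{Bx1}. Work at $z_0$, in the original basis. Since $v=c/b_-$ and $1/b_-$ has no positive frequencies, $\|Q_nv\|_\infty\le C\|Q_nc\|_\infty$. Step 1 and \eqref{eq:Dcont} with $r=s=d-1$ then give
\[
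\|Q_nc\|_\infty\le o(n^{-\gamma})+o(1)\|Q_nc\|_\infty .
\]
Hence $c,v\in\cA_\gamma$. By Lemma \ref{lem:wiener}, $b_+=1/v\in\cA_\gamma$. Trivially $b_-\in\cA_\gamma$, so $a=z_0+\lambda^{-d}b_-b_+\in\cA_\gamma$.
\end{proof}

\section{Proofs of Theorems \ref{thm:jump} and \ref{thm:log}}\label{sec:jump}

From now on $a$ is piecewise smooth. The operator $T(a)-z$ is not Fredholm when $z$ lies on a segment $[a(t_j-),a(t_j+)]$. To include such $z$, we use the weighted norms
\[
\tn{x}_\mu^2:=\sum_{n\in\Z}\omega_n^{2\mu}|x_n|^2,\qquad \omega_n:=\frac{|n+\frac12|}{|L-n-\frac12|},\qquad|\mu|<\tfrac12,
\]
and we write $\tn\cdot_\mu$ also for the induced operator norm. Note that
\begin{equation}\label{eq:weights}
(2L+1)^{-1}\le\omega_n\le2L+1,\qquad\omega_{L-1-n}=\omega_n^{-1},\qquad|\widehat{xy}(L-1)|\le\tn x_\mu\tn y_\mu .
\end{equation}

Call a representation \emph{$\mu$-reduced} if $|\Re\beta_j-\mu|<1/2$ for all $j$. In that case $\beta_j=0$ at the corners, while $\beta_j\notin\Z$ at the jumps. Given $z_0\notin\cR$, the representation with all $\Re\beta_j\in(-\frac12,\frac12]$ is $\mu$-reduced for every small $\mu>0$. For a $\mu$-reduced representation, we write $d$ for its integer $k$ and put
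\begin{equation}\label{eq:factors}
\begin{gathered}
\varphi_j:=(-\lambda/t_j)^{-\beta_j},\qquad b_0:=\lambda^d(a-z)=e^V\prod_j\varphi_j=b_-b_+,\\
b_+:=e^{V_+}\prod_j(1-\lambda/t_j)^{-\beta_j},\qquad b_-:=e^{V_-}\prod_j(1-t_j/\lambda)^{\beta_j}.
\end{gathered}
\end{equation}
Let $\mathcal L(z)$ be the mean of $\log|a-z|$ over $\bS$. It is harmonic on $\C\setminus\cR$. The following lemma is proved in Section \ref{sec:stab}.

\begin{lemma}\label{lem:stab}
Let $|\mu|<1/2$. Continue a $\mu$-reduced representation of $a-z_0$ to a sufficiently small disc $U$ about $z_0$. Then, uniformly on $U$ and for large $L$,
\begin{enumerate}
\item[(i)] $\tn{T_L(b_0)^{-1}}_\mu\le C$;
\item[(ii)] $|\det T_L(b_0)|\asymp e^{L\mathcal L(z)}L^{-\sum_j\Re(\beta_j^2)}$;
\item[(iii)] $\|T_L(b_0)^{-1}\|_p\le CL^{\gamma_p+4|\mu|}\log L$.
\end{enumerate}
\end{lemma}

Now fix $z_0\in\cU_\gamma$, with minimizer $(k,\beta^*)$. Among the numbers $k,\Re\beta_1^*,\dots,\Re\beta_\nu^*$, there cannot be both one that is at least $1/2$ and one that is at most $-1/2$. Otherwise, moving a unit from the first to the second would not increase the energy. After a reflection, we may thus assume that $k\ge0$ and all $\Re\beta_j^*>-1/2$.

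Write $\beta_j^*=\beta_j+n_j$, with $n_j\in\N$ and $\Re\beta_j(z_0)\in(-\frac12,\frac12]$. The representation given by $\beta$ has $d=k+\sum_jn_j\ge0$. Fix $\mu\in(0,\frac12)$ so small that it is $\mu$-reduced and $\gamma>\gamma_p+4\mu$. Set $n_0:=k$ and
\[
s_{0,r}:=\gamma,\qquad s_{j,r}:=1+m_j+2\beta_j+2r\quad(j\ge1),\qquad\sigma_{j,r}:=\Re s_{j,r}>0 .
\]
Let $\cI:=\{(j,r):0\le j\le\nu,\ 0\le r<n_j\}$, a set with $d$ elements. For $j\ge1$, the number $\sigma_{j,r}$ is the increase of the $j$-th term of the energy from $\beta_j+r$ to $\beta_j+r+1$. So, by uniqueness of the minimizer, the following hold on the closure of a small disc $U$ about $z_0$:
\begin{equation}\label{eq:gap}
\sigma_\alpha<\sigma_{l,n_l}\quad(\alpha\in\cI,\ l\ge1),\qquad\sigma_{j,r}<\gamma\quad((j,r)\in\cI,\ j\ge1),
\end{equation}
\begin{equation}\label{eq:energy}
\sum_j\Re(\beta_j^2)+\sum_{\alpha\in\cI}\sigma_\alpha=\cH_*(z).
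\end{equation}

We choose a basis $(q_\alpha)_{\alpha\in\cI}$ of the polynomials of degree less than $d$. Put $q_{0,r}=\lambda^r\prod_{j\ge1}(1-\lambda/t_j)^{n_j}$. For $j\ge1$, use Hermite interpolation to choose $q_{j,r}$ with
\[
q_{j,r}\equiv(1-\lambda/t_j)^r\bmod(\lambda-t_j)^{n_j},\qquad q_{j,r}\equiv0\bmod(\lambda-t_l)^{n_l}\quad(l\ge1,\ l\ne j).
\]
Set $v^\alpha:=q_\alpha/b_+$, and define $D_N$ and $W_N$ by Lemma \ref{lem:red}. Then $\det\Theta$ is a nonzero constant, and $v^{(0,r)}=\lambda^rv_z$ with $v_z$ as in \eqref{eq:vjump}. The next result is proved in Section \ref{sec:dom}.

\begin{proposition}\label{prop:dom}
The following hold uniformly on $U$.
\begin{enumerate}
\item[(i)] Each $v^\alpha$ lies in $\ker(T(a)-z)$, and
\[
|\hat v^\alpha(n)|\le C(n+1)^{-(1+\sigma_\alpha)/2},\qquad\|v^\alpha-v_N^\alpha\|_2\le CN^{\mu-\sigma_\alpha/2}.
\]
\item[(ii)] Let $\widetilde D_N:=(N^{(s_\alpha+s_{\alpha'})/2}D_N(\alpha,\alpha'))_{\alpha,\alpha'\in\cI}$. For $j\ge1$, let $C_N^j$ be its diagonal block with indices $(j,\cdot)$. Then the $C_N^j$ and their inverses are bounded for large $N$, and
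\[
\widetilde D_N=\diag(0_{k\times k},C_N^1,\dots,C_N^\nu)+o(1).
\]
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:jump} (assuming Lemma \ref{lem:stab} and Proposition \ref{prop:dom})]
By Lemma \ref{lem:stab}(iii), $\|\delta R\|_p\to0$. Put $x_N^\alpha=N^{(s_\alpha-\gamma)/2}v_N^\alpha$. H\"older's inequality and Proposition \ref{prop:dom}(i) give
\[
\|x_N^\alpha-N^{(s_\alpha-\gamma)/2}P_Nv^\alpha\|_p\le CN^{1/p-1/2+\mu-\gamma/2}\to0 .
\]
Moreover, for $n<N$,
\[
N^{(\sigma_\alpha-\gamma)/2}|\hat v^\alpha(n)|\le C\Big(\frac{n+1}N\Big)^{(\gamma-\sigma_\alpha)/2}(n+1)^{-(1+\gamma)/2},
\]
and the last factor is in $\ell^p$ because $\gamma>2/p-1$. By \eqref{eq:gap} and dominated convergence, $x_N^{(j,r)}\to0$ for $j\ge1$ and $x_N^{(0,r)}\to\lambda^rv_z$, in $\ell^p$ and uniformly on $U$.

Let $W=((\lambda^rv_z)^\sT X^+(\lambda^{r'}v_z))_{r,r'<k}$, so that $\det W=\gP^\gamma$. Propositions \ref{prop:noise} and \ref{prop:dom}(ii) give
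\[
\big(N^{(s_\alpha+s_{\alpha'})/2}(D_N+\delta W_N)(\alpha,\alpha')\big)_{\alpha,\alpha'}=\diag(W,C_N^1,\dots,C_N^\nu)+o(1)
\]
locally uniformly, in probability. Define the deterministic analytic function
\[
K_N(z):=\pm(\det\Theta)^{-2}\det T_L(b_0)\,N^{-\sum_\alpha s_\alpha}\prod_j\det C_N^j,
\]
with the sign of \eqref{eq:red}. By \eqref{eq:red}, Lemma \ref{lem:stab}(ii) and \eqref{eq:energy},
\begin{equation}\label{eq:main}
\frac{\det(M_N-z)}{K_N(z)}\to\gP^\gamma(z),\qquad|K_N(z)|\asymp e^{N\mathcal L(z)}N^{-\cH_*(z)},
\end{equation}
where the convergence is locally uniform on $U$, in probability. By Lemmas \ref{lem:anti} and \ref{lem:spread}, $\gP^\gamma\not\equiv0$ on $U$ almost surely. Hurwitz's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
The functions
\[
u_N(z):=\frac{\log|\det(M_N-z)|-N\mathcal L(z)}{\log N}
\]
are subharmonic on $\C\setminus\cR$, with $\Delta u_N=2\pi\,\Xi_N/\log N$.

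We first bound $u_N$ from above near an arbitrary $z_0\notin\cR$. Take a $\mu$-reduced representation with $\gamma>\gamma_p+4|\mu|$. A reflection changes the signs of $\mu$ and $d$, so we may assume $d\ge0$. Apply Lemma \ref{lem:red}(i) with $v^r=\lambda^r$. By Lemma \ref{lem:stab}, $\|\delta R\|_p\to0$, and both $\|v_N^r\|_p$ and the entries of $D_N$ are $o(N^A)$ for some $A$. Proposition \ref{prop:noise}, applied to $N^{-A}v_N^r$, shows that $N^{-2A}W_N\to0$. By \eqref{eq:red} and Lemma \ref{lem:stab}(ii), there is a constant $C$ such that $u_N\le C$ on a fixed disc about $z_0$, with probability tending to one.

Every subsequence therefore has a further subsequence along which two things hold almost surely. First, $(u_N)$ is locally bounded above. Second, \eqref{eq:main} holds on countably many discs covering $\cU_\gamma$, so that $u_N\to-\cH_*$ almost everywhere in $O$.

On a connected open set, a sequence of subharmonic functions that is locally bounded above either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ \cite[Theorem 4.1.9]{Ho}. Hence $u_N\to-\cH_*$ in $L^1_{\rm loc}(O)$ along our subsequence. The Laplacians converge as distributions. Being positive measures, they converge vaguely.
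\end{proof}

\section{Finite sections in weighted norms}\label{sec:stab}

In this section we prove Lemma \ref{lem:stab}. We separate the singularities, following the ideas of Basor's localization theorem \cite{Ba} and of the theory of finite sections \cite{BS}. The first lemma adapts an argument of Stein \cite{St}.

\begin{lemma}\label{lem:mult}
Let $|\mu|<1/2$. If $\sup|f|\le A$ and $|\hat f(n)|\le A/|n|$ for $n\neq0$, then $\tn{fx}_\mu\le C_\mu A\tn x_\mu$ for all $L$ and $x$.
\end{lemma}

\begin{proof}
The case $\mu=0$ is Parseval's identity. So it suffices to show that the kernel $|(\omega_i/\omega_l)^\mu-1|/|i-l|$ is bounded on $\ell^2$, uniformly in $L$. Put
\[
\psi(x)=\frac x{L-x},\qquad s(x)=\log|\psi(x)|,\qquad s_i=s(i+\tfrac12)=\log\omega_i,\qquad h_i=|s'(i+\tfrac12)| .
\]
Since $s'(x)=L/(x(L-x))$, we have
\[
|i-l|\sqrt{h_ih_l}=\frac{|\psi(i+\frac12)-\psi(l+\frac12)|}{\sqrt{\omega_i\omega_l}}\ge2\Big|\sinh\frac{s_i-s_l}2\Big| .
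\]
The kernel is thus at most $C\sqrt{h_ih_l}\,e^{-c|s_i-s_l|}$, with $c=\frac12-|\mu|$. Both $s$ and $\log|s'|$ vary by a bounded amount on each interval $[l+\frac14,l+\frac34]$, and $s$ is at most two-to-one. Hence
\[
\sum_lh_le^{-c|s_i-s_l|}\le C\int|s'(x)|e^{-c|s_i-s(x)|}\,dx\le C .
\]
Schur's test with the vector $(\sqrt{h_l})$ concludes the proof.
\end{proof}

The lemma applies in particular to every piecewise smooth $f$. We next treat a single pure jump, whose Toeplitz matrices are Cauchy matrices. Part (iii) will be used in Section \ref{sec:dom}.

\begin{lemma}\label{lem:pure}
Let $\varphi=(-\lambda/t)^{-\beta}$, with $t\in\bS$ and $\beta\notin\Z$, and let $\rho=\Re\beta$. The following hold locally uniformly in $\beta$.
\begin{enumerate}
\item[(i)] $|\det T_L(\varphi)|\asymp L^{-\Re(\beta^2)}$.
\item[(ii)] If $|\mu|<1/2$ and $|\rho-\mu|<1/2$, then $\tn{T_L(\varphi)^{-1}}_\mu\le C$.
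\item[(iii)] Assume in addition that $\mu\ge0$. For $r\in\N$, let $u=(1-\lambda/t)^{\beta+r}$, $\sigma=1+2\rho+2r$ and $e=\cE^\varphi u$. Then
\[
\tn e_\mu=O(L^{-\sigma/2}),\qquad\tn{(\lambda-t)e}_\mu=o(L^{-\sigma/2}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By rotation we take $t=1$. Then $\hat\varphi(n)=\eta/(n+\beta)$, with $\eta=\pi^{-1}\sin\pi\beta$. So
\[
\widehat{\varphi x}(i)=\eta F_x(i+\beta),\qquad\text{where }F_x(w)=\sum_n\frac{x_n}{w-n}.
\]
Let $\Phi(w)=\prod_{i=0}^{L-1}\frac{w-i-\beta}{w-i}$. From $|\prod_{h=1}^n(1\pm\beta/h)|\asymp(n+1)^{\pm\rho}$ we obtain, for $0\le n<L\le l$,
\begin{equation}\label{eq:Phi}
|\operatorname{Res}_n\Phi|\asymp|\Phi'(n+\beta)|\asymp\omega_n^{-\rho},\qquad|\Phi(l)|\asymp\omega_l^{-\rho},\qquad|\Phi(\beta-1)|\asymp L^\rho .
\end{equation}

For $0\le i<L$, the function $\Phi(w)/((w-i-\beta)\Phi'(i+\beta))$ is $F_x$ for some $x\in\C^L$. It equals $1$ at $i+\beta$ and vanishes at the other zeros of $\Phi$. Therefore
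\[
T_L(\varphi)^{-1}(n,i)=\frac{\operatorname{Res}_n\Phi}{\eta\,(n-i-\beta)\,\Phi'(i+\beta)} .
\]
For $n=i=0$, Cramer's rule gives $\det T_L(\varphi)/\det T_{L-1}(\varphi)=\prod_{h\ge L}(1-\beta^2/h^2)=1-\beta^2/L+O(L^{-2})$. This proves (i). The matrix $(1/(n-i-\beta))$ is a multiple of $T_L(1/\varphi)$, so it is bounded in $\tn\cdot_{\mu-\rho}$ by Lemma \ref{lem:mult}. Together with \eqref{eq:Phi}, this proves (ii).

For (iii), note that $\sigma>0$ and $|u_l|\le Cl^{-(1+\sigma)/2}$. For any sequence $x$ and any $\sigma'>0$, direct summation shows that
\begin{equation}\label{eq:tail}
|x_l|\le l^{-(1+\sigma')/2}\ \ (l\ge L)\quad\Longrightarrow\quad\tn{Q_Lx}_\mu\le CL^{-\sigma'/2}.
\end{equation}
By (ii) and Lemma \ref{lem:mult}, every $g\in\ell^2(\N)$ satisfies
\begin{equation}\label{eq:apriori}
\tn g_\mu\le C\big(\tn{P_L(\varphi g)}_\mu+\tn{Q_Lg}_\mu\big).
\end{equation}
Taking $g=e$ gives the first estimate. For $g=(1-\lambda)e$, the function $P_L(\varphi g)$ is the constant $-\widehat{\varphi e}(-1)$, and
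\[
Q_Lg=Q_L((1-\lambda)u)+(u_{L-1}-e_{L-1})\lambda^L .
\]
For $l\ge L$, the sequence $x=\cE^\varphi\lambda^l$ has $F_x(w)=\Phi(w)/((w-l)\Phi(l))$. Put $A=L^{-(1+\sigma)/2}$, and recall that $-1/2<\rho<1$. By \eqref{eq:Phi},
\begin{align*}
|\widehat{\varphi e}(-1)|&\le CL^\rho\sum_{l\ge L}\frac{|u_l|\,\omega_l^\rho}l\le CAL^\rho,\\
|e_{L-1}|&\le CL^{-\rho}\sum_{l\ge L}\frac{|u_l|\,\omega_l^\rho}{l-L+1}\le CA(1+L^{-\rho})\log L .
\end{align*}
Now \eqref{eq:apriori} and \eqref{eq:tail} give
\[
\tn g_\mu\le CA\big(L^{\rho-\mu}+(L^\mu+L^{\mu-\rho})\log L\big)+CL^{-\sigma/2-1}=o(AL^{1/2}).\qedhere
\]
\end{proof}

We also need the local form of the factors in \eqref{eq:factors}. Say that $F$ has \emph{order} $\tau$ at $t$ if, near $t$, it is the sum of a smooth function and a function $F_1$ with
\begin{equation}\label{eq:order}
|\partial_\theta^hF_1(te^{\ii\theta})|\le C_h|\theta|^{\tau-h}\qquad(h\in\N,\ \theta\ne0).
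\end{equation}
Suppose that $F$ is smooth away from the $t_j$ and has order $\tau>-1$ at each of them. Cutting smoothly at distance $1/|n|$ from these points and integrating by parts gives
\begin{equation}\label{eq:fourier}
\hat F(n)=O(|n|^{-1-\tau}).
\end{equation}

\begin{lemma}\label{lem:local}
Let $\Lambda_j=\log(1-\lambda/t_j)$. There are smooth functions $f_j,g_\pm$ on $\bS$, depending smoothly on $z$, such that
\[
1/b_+=\exp\Big(g_++\sum_jf_j\Lambda_j\Big),\qquad b_-=\exp\Big(g_-+\sum_jf_j\overline{\Lambda_j}\Big).
\]
Moreover $f_j(t_j)=\beta_j$. If $t_j$ is a corner, then $f_j$ vanishes there to order exactly $m_j$.
\end{lemma}

\begin{proof}
We have $\overline{\Lambda_j}-\Lambda_j=\ii(\pi-\theta)$ at $\lambda=t_je^{\ii\theta}$, for $0<\theta<2\pi$. Hence $\log b_0:=V+\sum_j\beta_j(\overline{\Lambda_j}-\Lambda_j)$ is a piecewise smooth logarithm of $b_0$. Extend its right and left branches smoothly across $t_j$. Let $2\pi\ii f_j$ be their difference, multiplied by a cutoff equal to $1$ near $t_j$.

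Then $f_j(t_j)=\beta_j$. At a corner, the first derivative of $\log b_0$ that jumps is the $m_j$-th, as for $a$. The function $\log b_0-\sum_jf_j(\overline{\Lambda_j}-\Lambda_j)$ is smooth. The negative Fourier coefficients of $f_j\Lambda_j$ and the positive ones of $f_j\overline{\Lambda_j}$ decay faster than any power. Since $\log b_+=Q_1\log b_0$, the formulas follow.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stab}]
Put
\[
A_L:=T_L(e^{V_-})T_L(e^{V_+})T_L(\varphi_1)\cdots T_L(\varphi_\nu),\qquad Z_L:=T_L(b_0)-A_L .
\]
As $V$ is continuous and piecewise smooth, its coefficients are $O(n^{-2})$. Such sequences form a Banach algebra, so the same holds for $e^{\pm V_+}$ and $e^{\pm V_-}$. The triangular matrices $T_L(e^{V_\pm})$ have inverses $T_L(e^{-V_\pm})$. By Lemmas \ref{lem:mult} and \ref{lem:pure}, all factors of $A_L$ and their inverses are bounded in $\tn\cdot_\mu$, and $|\det A_L|$ has the size stated in (ii).

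\emph{Step 1: estimates on $Z_L$.} By telescoping, $Z_L$ is a finite sum of terms $A'K$, where $A'$ is a product of factors of $A_L$ and $K=T_L(fg)-T_L(f)T_L(g)$. Here $f$ is one of $e^{V_-},e^{V_+},\varphi_1,\dots$, and $g$ is the product of the later ones. We have
\[
K(i,l)=\sum_{h\notin[0,L)}\hat f(i-h)\hat g(h-l).
\]
If $f=e^{V_\pm}$, then $\hat f(n)=O(n^{-2})$ and $\hat g(n)=O(1/|n|)$. If $f=\varphi_j$, then up to $O(n^{-2})$ the coefficient $\hat f(n)$ is a multiple of $t_j^{-n}/n$, and $\hat g(n)$ is a combination of the $t_{j'}^{-n}/n$ with $j'\ne j$. We sum the products of these main terms by parts, and estimate all other terms absolutely. With $w=(1/(l+1))_{0\le l<L}$, the result is
\[
|K(i,l)|\le C\big(w_iw_l+(Jw)_i(Jw)_l\big).
\]
For $|\mu'|<1/2$ and $M\ge0$, direct summation gives
\begin{equation}\label{eq:w}
\tn{Q_Mw}_{\mu'}\le CL^{-\mu'}(M+1)^{\mu'-1/2}.
\end{equation}

Let $\Pi_M$ be the projection onto the indices in $[M,L-M)$, for $M\ge1$. Work in the Hilbert space $(\C^L,\tn\cdot_\mu)$. By \eqref{eq:w} with $\mu'=\pm\mu$, the Hilbert--Schmidt norms of $K$, $K\Pi_M$ and $\Pi_MK\Pi_M$ are at most $C$, $CM^{|\mu|-1/2}$ and $C/M$. Since $K-\Pi_MK\Pi_M$ has rank at most $4M$, the $5M$-th singular value of $K$ is at most $CM^{-3/2}$. Thus $Z_L$ has bounded trace norm, and $\tn{Z_L\Pi_M}_\mu\le CM^{|\mu|-1/2}$.

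\emph{Step 2: proof of (i).} It suffices to treat $z=z_0$, since Lemma \ref{lem:mult} and a Neumann series then cover a small disc. For a large fixed $M$, Step 1 gives
\[
\tn x_\mu\le C\tn{T_L(b_0)x}_\mu+C\tn{(I-\Pi_M)x}_\mu,\qquad x\in\C^L .
\]
Suppose that (i) fails. Along a subsequence there are $x^L$ with $\tn{x^L}_\mu=1$ and $\tn{T_L(b_0)x^L}_\mu\to0$. By the last display, and after a reflection if needed, $\tn{P_Mx^L}_\mu\ge c>0$ along a further subsequence. We may then assume that $L^{-\mu}x^L$ converges coordinatewise to some $y\ne0$ with $\sum_l(l+1)^{2\mu}|y_l|^2<\infty$. By \eqref{eq:w},
\[
\sum_{l\ge M'}\frac{L^{-\mu}|x^L_l|}{l+1}\le C(M')^{-\mu-1/2}\qquad(M'\ge1),
\]
uniformly in $L$. We can thus pass to the limit, and obtain $\sum_l\hat b_0(i-l)y_l=0$ for all $i\ge0$.

Choose $\rho\in(0,\mu+\frac12)$ larger than all $\Re\beta_j$. By Lemma \ref{lem:local} and \eqref{eq:fourier}, the coefficients of $1/b_-$ are $O(|n|^{\rho-1})$. Fix $h\ge0$, multiply the $i$-th equation by $\widehat{b_-^{-1}}(h-i)$, and sum over $i\ge h$. The double series is dominated by $C_h\sum_l(l+1)^{\rho-1}\log(l+2)|y_l|$, which is finite by the Cauchy--Schwarz inequality. Exchanging the sums gives $\sum_{l\le h}\hat b_+(h-l)y_l=0$ for every $h$. As $\hat b_+(0)=1$, we get $y=0$, a contradiction.

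\emph{Step 3: proof of (ii).} Both $A_L^{-1}Z_L$ and $T_L(b_0)^{-1}Z_L$ have bounded trace norm. So $\det T_L(b_0)/\det A_L$ and its reciprocal are bounded.

\emph{Step 4: proof of (iii).} Let $G=T_L(b_0)^{-1}$. By (i) and \eqref{eq:weights}, its operator norm on $\ell^2$ is at most $CL^{2|\mu|}$. For $0<\theta\le1$, the rotated symbol $b_\theta(\lambda)=b_0(e^{\ii\theta}\lambda)$ satisfies
\[
\|T_L(b_\theta)-T_L(b_0)\|_2^2\le L\|b_\theta-b_0\|_2^2\le CL\theta .
\]
The inverse of $T_L(b_\theta)$ has entries $e^{\ii\theta(i-l)}G_{il}$. The resolvent identity therefore gives
\[
\sum_{i,l}|e^{\ii\theta(i-l)}-1|^2|G_{il}|^2\le CL^{1+8|\mu|}\theta .
\]
Take $\theta=2^{-h}$ and apply H\"older's inequality on the band $2^h\le|i-l|<2^{h+1}$, which has $O(L2^h)$ entries. This band contributes at most $CL^{1+4p|\mu|}2^{h(1-p)}$ to $\|G\|_p^p$. The diagonal contributes at most $CL^{1+2p|\mu|}$. Summing over $2^h<L$ proves (iii).
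\end{proof}

\section{Identification of the dominant term}\label{sec:dom}

\begin{proof}[Proof of Proposition \ref{prop:dom}]
We evaluate \eqref{eq:D} for $y^\alpha:=\lambda^{-d}v^\alpha$ by comparison with pure jumps. All estimates are uniform on $U$.

At a jump $t_j$, let $\kappa_j$ and $c_j$ be the values at $t_j$ of $b_0/\varphi_j$ and of $\lambda^{-d}(1-\lambda/t_j)^{-\beta_j}/b_+$. Both functions are continuous and nonzero there. If $\alpha=(j,r)$ and $t_j$ is a jump, put
\[
u_\alpha:=(1-\lambda/t_j)^{\beta_j+r},\qquad e_\alpha:=\cE^{\varphi_j}u_\alpha,\qquad c_\alpha:=c_j .
\]
For all other $\alpha\in\cI$, set $u_\alpha=e_\alpha=0$ and $c_\alpha=0$. Call a quantity depending on $\alpha,\alpha'$ \emph{negligible} if it is $o(L^{-(\sigma_\alpha+\sigma_{\alpha'})/2})$.

\emph{Step 1: the tails of the kernel vectors.} Suppose that $q_\alpha$ vanishes to order at least $r$ at $t_l$. By Lemma \ref{lem:local}, $y^\alpha$ has at $t_l$ every order less than
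\[
m_l+\Re\beta_l+r=(\sigma_{l,r}+m_l-1)/2 .
\]
If $\alpha$ is not of the form $(l,\cdot)$, we can take $r=n_l$, and this number exceeds $(\sigma_\alpha-1)/2$ by \eqref{eq:gap}. It also exceeds $(\sigma_\alpha-1)/2$ if $\alpha=(l,r)$ and $t_l$ is a corner. If $\alpha=(l,r)$ and $t_l$ is a jump, then near $t_l$
\begin{equation}\label{eq:near}
y^\alpha=c_lu_\alpha(1+F_1),\qquad b_0=\kappa_l\varphi_l(1+F_2),
\end{equation}
where $F_1,F_2$ satisfy \eqref{eq:order} for every $\tau<1$. In all cases, $y^\alpha-c_\alpha u_\alpha$ has an order greater than $(\sigma_\alpha-1)/2$ at every $t_l$. By \eqref{eq:fourier} and \eqref{eq:tail}, we obtain the stated bound on $\hat v^\alpha(n)$, and
\begin{equation}\label{eq:tails}
\tn{Q_L(y^\alpha-c_\alpha u_\alpha)}_\mu=o(L^{-\sigma_\alpha/2}).
\end{equation}
In particular $v^\alpha\in\ell^2(\N)$. The function $(a-z)v^\alpha=\lambda^{-d}q_\alpha b_-$ has only negative frequencies, so $v^\alpha\in\ker(T(a)-z)$.

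\emph{Step 2: the first term of \eqref{eq:D}.} Let $\alpha=(j,r)$ with $t_j$ a jump. The function $(b_0-\kappa_j\varphi_j)/(\lambda-t_j)$ is piecewise smooth. Lemmas \ref{lem:mult} and \ref{lem:pure}(iii) thus give
\begin{equation}\label{eq:freeze}
\tn{(b_0-\kappa_j\varphi_j)e_\alpha}_\mu=o(L^{-\sigma_\alpha/2}).
\end{equation}
Since $Q_Le_\alpha=Q_Lu_\alpha$ and $P_L(\varphi_je_\alpha)=0$, we have
\[
\cE^{b_0}u_\alpha-e_\alpha=-T_L(b_0)^{-1}P_L\big((b_0-\kappa_j\varphi_j)e_\alpha\big).
\]
Using Lemma \ref{lem:stab}(i), Lemma \ref{lem:mult} and \eqref{eq:tails}, we conclude that for every $\alpha\in\cI$,
\[
\tn{\cE^{b_0}y^\alpha-c_\alpha e_\alpha}_\mu=o(L^{-\sigma_\alpha/2}),\qquad\tn{e_\alpha}_\mu=O(L^{-\sigma_\alpha/2}).
\]
With Lemma \ref{lem:red}(ii) and \eqref{eq:weights}, this completes the proof of (i).

By \eqref{eq:weights} again, the first term of \eqref{eq:D} equals $c_\alpha c_{\alpha'}\widehat{b_0e_\alpha e_{\alpha'}}(L-1)$ up to a negligible error. This vanishes unless both indices belong to jumps. If they belong to different jumps $t_j,t_{j'}$, insert the factor
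\[
1=\frac{(\lambda-t_j)-(\lambda-t_{j'})}{t_{j'}-t_j};
\]
Lemma \ref{lem:pure}(iii) then shows that the term is negligible. If both belong to the jump $t_j$, then by \eqref{eq:freeze} we may replace $b_0$ by $\kappa_j\varphi_j$.

\emph{Step 3: the second term of \eqref{eq:D}.} By Lemma \ref{lem:local},
\begin{equation}\label{eq:product}
b_0y^\alpha y^{\alpha'}=\lambda^{-2d}q_\alpha q_{\alpha'}\exp\Big(g_++g_-+\sum_lf_l\log|1-\lambda/t_l|^2\Big).
\end{equation}
If $q_\alpha,q_{\alpha'}$ vanish to orders at least $r,r'$ at $t_l$, this function has there every order less than $(\sigma_{l,r}+\sigma_{l,r'})/2-1$. By \eqref{eq:gap} and \eqref{eq:fourier}, the contribution of a neighborhood of $t_l$ to its $(L-1)$-th coefficient is negligible unless both indices are of the form $(l,\cdot)$. Together with Step 2, this proves the block structure in (ii).

\emph{Step 4: the block of a corner.} Let $\alpha=(j,r)$ and $\alpha'=(j,r')$ with $t_j$ a corner, and put $h=m_j+r+r'$. Then $(s_\alpha+s_{\alpha'})/2=h+1$. Expand the exponential in \eqref{eq:product} at $t_j$. Up to a function having every order less than $h+1$, we get
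\[
\phi_j(1-\lambda/t_j)^h\log|1-\lambda/t_j|^2 ,
\]
where $\phi_j\neq0$ does not depend on $r,r'$. As $n\to+\infty$, the $n$-th coefficient of this function is asymptotic to $-\phi_jt_j^{-n}(-1)^hh!\,n^{-h-1}$. Hence
\[
C_N^j=(-1)^{m_j}\phi_j\,t_j^{1-L}\big((-1)^{r+r'}(m_j+r+r')!\big)_{r,r'<n_j}+o(1).
\]
The last matrix is the Gram matrix of the monomials $(-x)^r$ for the weight $x^{m_j}e^{-x}$ on $(0,\infty)$, so it is invertible.

\emph{Step 5: the block of a jump.} Let $t_j$ be a jump. By \eqref{eq:near} and \eqref{eq:fourier}, in the second term of \eqref{eq:D} we may replace $b_0y^\alpha y^{\alpha'}$ by $\kappa_jc_j^2\varphi_ju_\alpha u_{\alpha'}$, with a negligible error. Define
\[
H_L:=\big(L^{(s_{j,r}+s_{j,r'})/2}\,\mathcal D^{\varphi_j}(u_{j,r},u_{j,r'})\big)_{r,r'<n_j}.
\]
This matrix is bounded, by Lemma \ref{lem:pure}(iii), \eqref{eq:weights} and \eqref{eq:fourier}. With Step 2, we have shown that
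\begin{equation}\label{eq:compare}
C_N^j=\kappa_jc_j^2H_L+o(1).
\end{equation}

It remains to bound $|\det H_L|$ from below. The derivation of \eqref{eq:compare} also applies to the symbol $\lambda^{-n_j}\varphi_j$ in place of $a-z$. In that case $d=n_j$, $b_0=\varphi_j$, the basis is $q_{j,r}=(1-\lambda/t_j)^r$, and $|\kappa_j|=|c_j|=|\det\Theta|=1$. So \eqref{eq:red}, with zero noise, gives
\[
|\det(H_L+o(1))|\asymp L^{\sum_{r<n_j}\sigma_{j,r}}\,\frac{|\det T_{L+n_j}(\lambda^{-n_j}\varphi_j)|}{|\det T_L(\varphi_j)|}.
\]
Up to a constant of modulus one, $\lambda^{-n_j}\varphi_j$ is the pure jump with parameter $\beta_j+n_j$. Also $\sum_{r<n_j}s_{j,r}=(\beta_j+n_j)^2-\beta_j^2$. By Lemma \ref{lem:pure}(i), the right side is bounded away from zero. This completes the proof.
\end{proof}

\appendix

\section{Sharpness of the exponent $1/p$}

Given $0<\gamma<1/p$, choose $\vartheta\in(p,1/\gamma)$. A symmetric variable with the tail below satisfies Assumption \ref{ass}. So the next proposition shows that Theorem \ref{thm:cont}(i) fails for such $\gamma$, whatever the symbol.

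\begin{proposition}\label{prop:sharp}
Suppose that $\P(|\xi|>x)=x^{-\vartheta}$ for $x\ge1$, and that $0<\gamma<1/\vartheta$. Then the spectral radius of $M_N$ tends to infinity in probability.
\end{proposition}

\begin{proof}
Fix $\rho>0$ and $K>1$. With probability tending to one, some diagonal entry of $N^{-\gamma}E_N$ exceeds $K$ in modulus. Condition on the position of the first such entry, and on all other entries. Its value $w$ then has a modulus with density at most $\vartheta/K$. Let $S$ be the set of $w$ for which the spectral radius of $M_N$ is at most $\rho$.

The polynomial $f_w(u)=\det(I-uM_N/\rho)$ is affine in $w$, and for $w\in S$ it has no zeros in the open unit disc. Take distinct $w_1,w_2,w_3\in S$, labeled so that $|w_1-w_2|$ is the smallest of their distances. Since
\[
(w_3-w_1)f_{w_2}-(w_3-w_2)f_{w_1}=(w_2-w_1)f_{w_3},
\]
the analytic function $g=(w_3-w_1)f_{w_2}/((w_3-w_2)f_{w_1})$ omits $0$ and $1$ on the unit disc. Also $\frac12\le|g(0)|\le2$. By Schottky's theorem, $|g'(0)|$ is bounded by an absolute constant. But $g'(0)/g(0)=(w_1-w_2)/\rho$, so $|w_1-w_2|\le C\rho$.

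It follows that $S$ is covered by two discs of radius $C\rho$. Its conditional probability is thus at most $4C\rho\vartheta/K$. Let $N\to\infty$ and then $K\to\infty$.
\end{proof}

\end{document}
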